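\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sort,compress]{cite}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Expect}{\mathsf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newcommand{\MSE}{\mathrm{MSE}}
\newtheorem{theorem}{Theorem}

\title{On the least illumination needed for two-arm quantum imaging
with losses and noise photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the least product of the number of illuminating photons and the mean
squared error of a transmittance estimate when both arms of an imaging setup
have efficiency $\eta$ and the object arm receives $N$ thermal photons per mode.
The optimization is over all states of light and all joint measurements.
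For a pixel of transmittance $f$, the infimum is $f(1-\eta f+2N)/\eta$ if
$\eta\le 1/2$ and $f(1-\eta f+N)/\eta$ if $\eta>1/2$.
Thus a reference arm that loses at least half of its light gives no gain over a
single bright squeezed beam, while any better reference arm can be made as useful
as a lossless one. The new lower bound holds for non-Gaussian multimode sources,
at any dose, and in the presence of diffraction.
\end{abstract}

\section*{Introduction}

When light damages the object, an imaging method should be judged by the number
of photons it needs for a given error. Balakin and Belinsky \cite{bb} reduced
this number by recording an ordinary image in the object arm together with the
ghost image. For detectors of efficiency $\eta$, their relative saving is
$1-\eta$ without noise photons and is smaller with them. Their source, their
measurement and the linear form of their estimate are fixed. Here we ask how
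few photons suffice when only the efficiencies and the noise are fixed.

Several cases are understood. Without noise, the limit is reached by Fock states,
by twin beams with a lossless reference and, at large dose, by squeezed light
\cite{monras,adesso,nair}. Noiseless photon-pair imaging schemes are compared in
\cite{brambila}. With thermal noise, Nair and Gu obtained a bound for all probes
\cite{ng20,ng23}. Weak twin beams approach it if the reference arm is
\emph{lossless} \cite{ng23,jonsson,gong}. Without a reference arm, Jonsson and
Di~Candia found the optimum among single-mode Gaussian probes \cite{jonsson}.

Reference loss has been studied in quantum illumination for Gaussian sources
\cite{kim,karsa,jeon}. For example, the advantage of the receiver in \cite{jeon}
disappears at reference efficiency $1/2$. Protecting the reference against loss
has also been proposed \cite{khalifa}. These works leave open what an arbitrary
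source can achieve. The reference beam does not harm the object, so it may be
arbitrarily bright and encoded in any way.

To our knowledge, the optimum over all sources with both noise and reference loss
has not been found before. We determine it for all equal efficiencies, which is
the case evaluated in \cite{bb}, and for a wide range of unequal ones. The main
step is a new lower bound on the error, up to twice as large as that of
\cite{ng20}.

\section{The class of imaging setups}

The object has $d$ pixels with transmittances $f\in(0,1)^d$ and introduces no
unknown phase. The source emits an arbitrary joint state of finitely many
object-arm modes $a_i$ and reference modes. Mode $a_i$ crosses pixel $j(i)$ once.
The number of modes per pixel, for instance of time slots, is unrestricted.
The dose of pixel $j$ is
\[
n_j=\sum_{i:\,j(i)=j}\langle a_i^\dagger a_i\rangle\in(0,\infty).
\]
Reference photons are not counted.

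The object arm has efficiency $\eta_0\in(0,1]$. Each of its output modes also
contains $N\ge0$ thermal photons that have not interacted with the object.
As in \cite{ng20}, $N$ is known and independent of $f$. The output modes can be
written as
\begin{equation}\label{eq:arm}
b_i=\sqrt{T_i}\,a_i+\sqrt{c_i}\,e_i+\sqrt N\,g_i^\dagger,
\qquad c_i=1+N-T_i,
\end{equation}
where $T_i=\eta_0f_{j(i)}$ and the modes $e_i,g_i$ are in the vacuum state.
Each reference mode undergoes pure loss with efficiency $\eta_1\in[0,1]$.

After these losses the receiver makes an arbitrary joint measurement of both arms.
It sends nothing back to the source. An inefficient detector array is a loss
followed by an ideal array, so the setup of \cite{bb} belongs to this class.
If light is amplified before detection \cite{knyazev}, the efficiencies must be
taken up to the amplifier.

The feature of interest is $Uf$, where $U$ is a real matrix. We call a function
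of the measurement result \emph{regular} if, near the true $f$, its mean is
differentiable and its second moment is finite and continuous. An estimate
$\hat u$ is \emph{locally unbiased} if it is regular and its mean agrees with
$Uf$ to first order at the true $f$. Its mean squared error is
$\MSE=\Expect\lVert\hat u-Uf\rVert^2$. For $\kappa=1,2$ put
\[
v_\kappa(f_j)=\frac{f_j\,(1-\eta_0f_j+\kappa N)}{\eta_0}.
\]

\begin{theorem}\label{th:main}
If $\eta_1>1/2$, let $\kappa=1$. If $\eta_1\le1/2$, let $\kappa=2$ and assume
\begin{equation}\label{eq:cond}
2\eta_0f_j<1+N\quad\text{for all }j.
\end{equation}
Then every source, measurement and locally unbiased estimate satisfy
\begin{equation}\label{eq:main}
\MSE\ge\tr U\diag\bigl(v_\kappa(f_j)/n_j\bigr)U^*.
\end{equation}
For $\eta_1>1/2$, the right-hand side is the infimum of the MSE at every dose.
For $\eta_1\le1/2$, it is reached within a factor $1+O((\min_jn_j)^{-1/2})$
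without any reference beam.
\end{theorem}

Condition \eqref{eq:cond} holds for every object if $\eta_0\le1/2$ or $N\ge1$.
In particular, for $\eta_0=\eta_1$ the theorem covers all efficiencies, noise
levels and objects. The inequality with $\kappa=1$ is the bound of Nair and Gu
\cite{nair,ng20}. The new statements are the inequality with $\kappa=2$ and the
attainability of $\kappa=1$ for every $\eta_1>1/2$.

\section{The method of bounding the error}\label{sec:method}

To include diffraction, we let the object arm have any square amplitude transfer
matrix $K$ with $\lVert K\rVert<1$. It depends smoothly on a real parameter
$\theta$. Let $W(z)=\exp\sum_i(z_ia_i^\dagger-\bar z_ia_i)$ be the displacement
operator, and let $W_b(z)$ be the same operator for the output modes.
In the Heisenberg picture the arm acts as
\begin{equation}\label{eq:channel}
\Phi^*\bigl(W_b(z)\bigr)
=e^{-(N+1/2)\lVert z\rVert^2+\lVert K^*z\rVert^2/2}\,W(K^*z).
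\end{equation}
For $K=\diag(\sqrt{T_i})$ this is \eqref{eq:arm}. With
$\Gamma_{ik}=\langle a_k^\dagger a_i\rangle$ and $\dot K=dK/d\theta$, define
\[
J_\kappa=4\tr\Bigl[\dot K^*\bigl((1+\kappa N)I-KK^*\bigr)^{-1}\dot K\,\Gamma\Bigr].
\]

Let $R$ denote the reference system after its loss. We call the reference
\emph{duplicable} if the joint state of the modes $a_i$ and $R$ extends to a state
with a second copy $R'$ that is invariant under the exchange of $R$ and $R'$.
This property is also known as two-extendibility. It holds in two cases that
matter here.

The first is $\eta_1\le1/2$, by the standard argument for the vanishing of quantum
capacity \cite{bds,caruso}. Attenuate each reference mode with efficiency
$2\eta_1$, and mix the resulting mode $r$ with a vacuum mode $r_0$ on a balanced
beam splitter. Each output $(r\pm r_0)/\sqrt2$ has efficiency $\eta_1$.
Exchanging the outputs amounts to $r_0\to-r_0$, which preserves the vacuum.

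The second is a reference that is registered by photon counting, with any
efficiency. Then $R$ is a classical record and can be copied.

\begin{theorem}\label{th:info}
For every source, every measurement and every regular real function $h$ of its result,
\begin{equation}\label{eq:info}
\Bigl(\frac{d}{d\theta}\Expect h\Bigr)^2\le J_\kappa\Var h
\end{equation}
holds with $\kappa=1$. It holds with $\kappa=2$ if the reference is duplicable
and $2\lVert K\rVert^2<1+N$.
\end{theorem}

The proof occupies the rest of this section and the beginning of the next.

\paragraph{Reduction to finite sums.}
Consider Hermitian observables
\begin{equation}\label{eq:X}
X=\sum_zW_b(z)\otimes O_z,\qquad O_{-z}=O_z^\dagger,
\end{equation}
where $z$ runs over a finite set that is symmetric about the origin and the $O_z$
are bounded operators on $R$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Bigl(\frac{d}{d\theta}\langle X\rangle\Bigr)^2\le J_\kappa\langle X^2\rangle
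\end{equation}
for these $X$, at every $\theta$ where the hypotheses hold.

Indeed, the hypotheses are open conditions on $\theta$, so on a small interval
\eqref{eq:goal} gives
\begin{equation}\label{eq:int}
\bigl|\langle X\rangle_{\theta_2}-\langle X\rangle_{\theta_1}\bigr|
\le\int_{\theta_1}^{\theta_2}\sqrt{J_\kappa\langle X^2\rangle_\theta}\,d\theta.
\end{equation}
Finite sums of operators $W_b(z)\otimes O$ form a strongly dense $*$-algebra.
By Kaplansky's density theorem \cite{kaplansky}, every bounded Hermitian operator
is the strong limit of a norm-bounded sequence of the form \eqref{eq:X}.
Dominated convergence extends \eqref{eq:int} to all bounded Hermitian $X$.

For a measurement with operator-valued measure $E$ and for bounded $h$, take
$X=\int h\,dE$. Since $X^2\le\int h^2dE$, inequality \eqref{eq:int} holds with
$\Expect h$ and $\Expect h^2$ in place of $\langle X\rangle$ and
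$\langle X^2\rangle$. Truncation extends it to regular $h$. Subtracting from $h$
its mean at the point of interest and shrinking the interval gives \eqref{eq:info}.

\paragraph{The derivative of the mean.}
Let $\psi$ purify the joint state of the modes $a_i$ and $R$. It does not depend
on $\theta$. Put
\[
A_i=\sum_k\dot K_{ik}a_k,\qquad
Y_i=\sum_zz_i\,\Phi^*\bigl(W_b(z)\bigr)\otimes O_z.
\]
The right-hand side of \eqref{eq:channel} depends on $\theta$ only through the
normally ordered exponential $F=e^{\lVert\zeta\rVert^2/2}W(\zeta)$, where
$\zeta=K^*z$. Between vectors of finite mean photon number,
\[
\dot F=\sum_k\bigl(\dot\zeta_k\,a_k^\dagger F-\overline{\dot\zeta_k}\,Fa_k\bigr).
\]
After summation over $z$, the first terms contribute
$\sum_i\langle A_i\psi,Y_i\psi\rangle$ to the derivative of $\langle X\rangle$.
The substitution $z\to-z$ shows that the second terms contribute its complex
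conjugate. Hence
\begin{equation}\label{eq:der}
\frac{d}{d\theta}\langle X\rangle=2\re\sum_i\langle A_i\psi,Y_i\psi\rangle.
\end{equation}

\paragraph{The second moment.}
Fix $\theta$. By the singular value decomposition, we may choose the input and
output modes so that $K=\diag(\sqrt{T_i})$ at this point. The matrix $\dot K$
need not be diagonal. Now \eqref{eq:arm} applies, and
\begin{equation}\label{eq:J}
J_1=4\sum_i\frac{\lVert A_i\psi\rVert^2}{c_i},\qquad
J_2=4\sum_i\frac{\lVert A_i\psi\rVert^2}{c_i+N}.
\end{equation}

Apply $X$, written through \eqref{eq:arm}, to $\psi$ and the vacuum of the modes
$e,g$. The result is
\begin{equation}\label{eq:Xi}
\Xi=\sum_zW(\sqrt Tz)O_z\psi\otimes|\sqrt c\,z\rangle_e
\otimes|{-\sqrt N\bar z}\rangle_g.
\end{equation}
Here products such as $\sqrt c\,z$ are componentwise, and the last two factors are
coherent states. Expand $\Xi=\sum_{k,l}\Xi_{kl}\otimes|k\rangle_e|l\rangle_g$ in
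Fock states with multi-indices $k,l$. Let $1_i$ denote one photon in mode $i$ and
none elsewhere. Comparing \eqref{eq:Xi} with \eqref{eq:channel} gives
\begin{equation}\label{eq:comp}
\langle X^2\rangle=\sum_{k,l}\lVert\Xi_{kl}\rVert^2,\qquad
\Xi_{1_i,0}=\sqrt{c_i}\,Y_i\psi.
\end{equation}
Thus $\langle X^2\rangle\ge\sum_ic_i\lVert Y_i\psi\rVert^2$. With \eqref{eq:der},
\eqref{eq:J} and the Cauchy--Schwarz inequality, this proves \eqref{eq:goal} for
$\kappa=1$. For $\kappa=2$ we must show that the other components of $\Xi$ cannot
all be small.

\section{Effects of losses in the reference arm}

Assume that the reference is duplicable and that $2T_i<1+N$ for all $i$.
Let $\varrho$ be the symmetric extension and let $S$ exchange $R$ and $R'$.
Choose the purification $\psi=\sqrt\varrho$ in the space of Hilbert--Schmidt
operators, on which observables act by left multiplication. The map
$\Pi\colon\chi\mapsto S\chi S$ is a Hermitian unitary operator, and $\Pi\psi=\psi$.
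It commutes with the operators of the modes $a_i$. The operator $O'_w=\Pi O_w\Pi$
acts on $R'$, so it commutes with every $O_z$.

\paragraph{A symmetry of the generating function.}
For $t,t'\in[0,1]$ put
\[
s_i(t)=\frac{Nt-T_i}{c_i},\qquad
H(t,t')=\sum_{k,l}s(t)^k\,(t')^{|l|}\,\langle\Xi_{kl},\Pi\,\Xi_{kl}\rangle,
\]
where $s^k=\prod_is_i^{k_i}$, $|l|=\sum_il_i$ and $0^0=1$. The inequalities
$2T_i<1+N$ and $T_i<1$ give
\begin{equation}\label{eq:s}
-1\le s_i(0)\le0,\qquad 0\le s_i(1)-s_i(0)=N/c_i\le1.
\end{equation}
So $|s_i(t)|\le1$, and the series converges absolutely. We claim that
\begin{equation}\label{eq:sym}
H(t,t')=H(t',t).
\end{equation}

To prove this, insert \eqref{eq:Xi} and use the single-mode formulas
\begin{align*}
\langle\alpha|t^{a^\dagger a}|\beta\rangle
&=e^{-(|\alpha|^2+|\beta|^2)/2+t\bar\alpha\beta},\\
W(\alpha)^\dagger W(\beta)
&=e^{(\bar\alpha\beta-\alpha\bar\beta)/2}\,W(\beta-\alpha).
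\end{align*}
Since $c_is_i(t)+T_i/2=Nt-T_i/2$, we obtain
\[
H(t,t')=\sum_{z,w}C(z,w)\exp\sum_i
\Bigl[\Bigl(Nt-\frac{T_i}2\Bigr)\bar z_iw_i
+\Bigl(Nt'-\frac{T_i}2\Bigr)z_i\bar w_i\Bigr],
\]
where
\[
C(z,w)=e^{-\sum_i(c_i+N)(|z_i|^2+|w_i|^2)/2}\,
\bigl\langle\psi,\,W\bigl(\sqrt T(w-z)\bigr)O_{-z}O'_w\,\psi\bigr\rangle.
\]
Substitute $(z,w)\to(-w,-z)$. This exchanges $\bar z_iw_i$ with $z_i\bar w_i$,
preserves $w-z$, and replaces $O_{-z}O'_w$ by $O_wO'_{-z}$. But
\[
\Pi\,O_wO'_{-z}\,\Pi=O'_wO_{-z}=O_{-z}O'_w,
\]
and $\Pi\psi=\psi$. Hence $C$ is unchanged, which proves \eqref{eq:sym}.

\paragraph{The bound with doubled noise.}
The equality $H(1,0)=H(0,1)$ reads
\begin{equation}\label{eq:zero}
\sum_{k,l}m_{kl}\langle\Xi_{kl},\Pi\,\Xi_{kl}\rangle=0,\qquad
m_{kl}=\delta_{l0}\,s(1)^k-s(0)^k.
\end{equation}
All the coefficients satisfy $|m_{kl}|\le1$. This is immediate unless $l=0$ and
the numbers $s(1)^k$ and $s(0)^k$ have strictly opposite signs. In that case some
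$i$ with $k_i\ge1$ has $s_i(0)<0<s_i(1)$, and \eqref{eq:s} gives
\[
|m_{k0}|\le s_i(1)+|s_i(0)|=N/c_i\le1.
\]
Therefore every operator $I+m_{kl}\Pi$ is nonnegative.

Add \eqref{eq:zero} to the first equality in \eqref{eq:comp} and keep only the
terms $(k,l)=(1_i,0)$. For them $m_{kl}=N/c_i$. With the projector
$\Pi_+=(I+\Pi)/2$, we find
\begin{equation}\label{eq:key}
\langle X^2\rangle
=\sum_{k,l}\bigl\langle\Xi_{kl},(I+m_{kl}\Pi)\,\Xi_{kl}\bigr\rangle
\ge\sum_i(c_i+N)\lVert\Pi_+Y_i\psi\rVert^2.
\end{equation}
Since $\Pi_+A_i\psi=A_i\psi$, we may replace $Y_i\psi$ by $\Pi_+Y_i\psi$ in
\eqref{eq:der}. The Cauchy--Schwarz inequality, \eqref{eq:J} and \eqref{eq:key}
now give \eqref{eq:goal} with $\kappa=2$. Theorem~\ref{th:info} is proved.

\paragraph{The error of the image.}
Return to the pixel model and vary the object along $f+\theta\delta$, where
$\delta\in\mathbb R^d$. Then
\[
J_\kappa=\sum_j\frac{n_j\delta_j^2}{v_\kappa(f_j)}.
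\]
Let $(u_j)$ be a row of $U$ and $h$ the corresponding component of $\hat u$.
Local unbiasedness gives $d\Expect h/d\theta=\sum_ju_j\delta_j$. With
$\delta_j=u_jv_\kappa(f_j)/n_j$, inequality \eqref{eq:info} yields
$\Var h\ge\sum_ju_j^2v_\kappa(f_j)/n_j$. Summing over the rows proves
\eqref{eq:main}.

Biased estimates, such as the projected and thresholded ones in \cite{bb}, are
covered by the van Trees argument \cite{gill}. Let $\pi$ be a smooth prior density
with compact support in the set of objects allowed in Theorem~\ref{th:main}, and
suppose that $I_j=\int(\partial_j\pi)^2/\pi$ is finite. For a bounded estimate
$\hat f_j$, the bias $\beta=\Expect\hat f_j-f_j$ is locally Lipschitz by
\eqref{eq:int}, and \eqref{eq:info} holds almost everywhere. Integration by parts
gives $1=\int\pi\,\partial_j\Expect\hat f_j+\int\beta\,\partial_j\pi$.
By \eqref{eq:info} and the Cauchy--Schwarz inequality,
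\[
\int\pi\,\Expect(\hat f_j-f_j)^2\,df\ge
\Bigl(n_j\int\frac{\pi\,df}{v_\kappa(f_j)}+I_j\Bigr)^{-1}.
\]
So bias helps only through the prior term $I_j$, which does not grow with the dose.

\section{Setups that reach the limit}

We illuminate and measure the pixels independently, so it is enough to treat one
pixel. Write $f$ for its transmittance, $n$ for its dose and $T=\eta_0f$.
From a measured number $\xi$ we form the linear estimate that is locally unbiased
at the working point. Its MSE is $\Var\xi/(\partial_f\Expect\xi)^2$.
Applying $U$ to these estimates gives the estimate of $Uf$.

\paragraph{Efficiency at most one half.}
Here the known squeezed-light setup \cite{monras,jonsson} suffices. For $n>1$,
take one displaced squeezed mode in which $a+a^\dagger$ has mean $2\alpha$ and
variance $\sigma=e^{-2\rho}$. Choose $\sinh^2\rho=\sqrt n$ and
$\alpha^2=n-\sqrt n$. The dose is then $n$, and $\sigma\le1/(4\sqrt n)$.
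The homodyne result $\xi=b+b^\dagger$ has mean $2\alpha\sqrt T$ and variance
$T\sigma+1-T+2N$. Hence
\[
n\,\MSE\le\frac{v_2(f)+f^2/(4\sqrt n)}{1-1/\sqrt n},
\]
as claimed in Theorem~\ref{th:main}.

The same setup is optimal with diffraction when $K$ is real and acts identically
in each time slot. In that case $J_2$ depends only on the real part of the sum of
$\Gamma$ over the slots. Write this nonnegative matrix as
$\sum_\mu\alpha_\mu\alpha_\mu^*$ with real vectors $\alpha_\mu$. Send pulses with
amplitudes $\alpha_\mu$ and with all quadratures $a_i+a_i^\dagger$ squeezed to
variance $\sigma$. The homodyne results have means $2K\alpha_\mu$ and covariance
$(1+2N)I-(1-\sigma)KK^*$. As $\sigma\to0$, the Fisher information in these means
tends to $J_2$ for all variations of the object at once. The photon cost of
squeezing does not depend on $\alpha_\mu$, so it is negligible at large dose.

\paragraph{Efficiency above one half.}
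Represent a three-level system by one photon in three reference modes. Loss either
leaves its state intact or replaces it by the vacuum. The receiver can tell which
happened by measuring the total photon number of the three modes. The probability
of such an erasure is $p_0=1-\eta_1<1/2$.

Use the code of Cleve, Gottesman and Lo \cite{cgl}, with arithmetic modulo $3$:
\[
|x\rangle\mapsto\frac1{\sqrt3}\sum_{y=0}^2|y,\;y+x,\;y+2x\rangle.
\]
The reversible map $(y,y+x)\mapsto(x,y+2x)$ on the first two parts returns
$|x\rangle$ and leaves the rest in a state independent of $x$. By cyclic symmetry,
any two parts suffice. After $L$ nested encodings, the state is recovered exactly
except for a detected erasure of probability $p_L$, where
\[
p_{L+1}=3p_L^2-2p_L^3=p_L-p_L(1-p_L)(1-2p_L).
\]
For $p_0<1/2$ this sequence decreases to $0$. The erasures are independent of the
state and of the object.

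In each of $M>n$ time slots, prepare
\begin{equation}\label{eq:probe}
\sqrt{1-\epsilon}\,|0\rangle_a|0\rangle+\sqrt\epsilon\,|1\rangle_a|1\rangle,
\qquad\epsilon=n/M.
\end{equation}
This is a weak twin beam truncated to one pair. Send its second factor through
the reference arm in encoded form. If decoding fails, record $0$. Otherwise measure
$X=B-\sqrt{T_0/\epsilon}\,P$, where $T_0$ is the working value of $T$ and
\[
B=b\otimes|0\rangle\langle1|+b^\dagger\otimes|1\rangle\langle0|,\qquad
P=|1\rangle\langle1|.
\]
We have $BP+PB=B$ and $\langle P\rangle=\epsilon$, and \eqref{eq:arm} gives
\[
\langle B\rangle=2\sqrt{T\epsilon(1-\epsilon)},\qquad
\langle B^2\rangle=(1-\epsilon)(1+N)+\epsilon(T+N)\le1+N.
\]

The sum $\xi$ of the $M$ records therefore has
$\partial_f\Expect\xi=M(1-p_L)\sqrt{\eta_0\epsilon(1-\epsilon)/f}$ and
$\Var\xi\le M(1-p_L)\langle X^2\rangle$. It follows that
\begin{equation}\label{eq:coded}
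n\,\MSE\le\frac f{\eta_0}\cdot
\frac{1+N+T_0-2\sqrt{TT_0(1-\epsilon)}}{(1-p_L)(1-\epsilon)}.
\end{equation}
As $M,L\to\infty$ at fixed $n$, the right-hand side tends to
$v_1(f)+(f/\eta_0)(\sqrt T-\sqrt{T_0})^2$. At $T_0=T$ this is $v_1(f)$, which
completes the proof of Theorem~\ref{th:main}. An error in the receiver setting
$T_0$ enters only at second order.

\section{Comparison with earlier setups}

Let $\eta_0=\eta_1=\eta$, and let the sensors resolve the pixels. Without noise,
Poissonian pairs give $n\,\MSE=f/\eta^2$ for the ghost image and $f/\eta$ for both
images. This is the saving $1-\eta$ of \cite{bb}. At $N=0$ our two branches merge
into the known noiseless limit \cite{monras,adesso,nair}, whose saving is
$1-\eta+\eta^2f$. The new effect concerns $N>0$, when noise occupies the same modes
as the signal and a coincidence circuit cannot remove it.

We need the distribution of the count $\nu$ in one output mode when $m$ photons
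are sent. The arm \eqref{eq:arm} is a loss of efficiency $T/(1+N)$ followed by an
amplifier of gain $1+N$ \cite{ng20}. The amplifier turns $k$ photons into a count
with generating function $x^k/(1+N(1-x))^{k+1}$. Hence
\begin{equation}\label{eq:pgf}
\Expect x^\nu=\frac{\bigl(1+(N-T)(1-x)\bigr)^m}{\bigl(1+N(1-x)\bigr)^{m+1}}.
\end{equation}

Consider the two images of \cite{bb} for a source that emits a pair with
probability $\epsilon\to0$ per mode, at fixed $N>0$. The ordinary count has
variance $N(N+1)+O(\epsilon)$. Its sensitivity to $f$ and its covariance with the
coincidence count are $O(\epsilon)$, so it does not contribute at leading order.
By \eqref{eq:pgf}, the coincidence count has mean $\epsilon\eta(T+N)$ and variance
$\epsilon\eta(T+4TN+N+2N^2)+O(\epsilon^2)$. This gives the first row of
Table~\ref{tab}. The next three rows follow from the previous section with
$\sigma=1$, with $L=0$ and with $\sigma\to0$, respectively.

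\begin{table}[ht]
\centering\small
\begin{tabular}{llcc}
\hline
& $n\,\MSE$ & $\eta=0.4$ & $\eta=0.6$\\
\hline
Two images, weak pairs & $(T+4TN+N+2N^2)/\eta^3$ & 62.5 & 20.8\\
Coherent light & $f(1+2N)/\eta$ & 3.75 & 2.50\\
State \eqref{eq:probe}, no encoding & $v_1/\eta$ & 5.63 & 2.36\\
Bright squeezed light & $v_2$ & 3.50 & 2.25\\
Lower bound of \cite{ng20} & $v_1$ & 2.25 & 1.42\\
\hline
Exact limit & Theorem~\ref{th:main} & 3.50 & 1.42\\
\hline
\end{tabular}
\caption{Dose times error. The numbers are the values of the formulas
at $f=1/2$ and $N=1$.}
\label{tab}
\end{table}

At $\eta=0.4$, the efficiency used for modeling in \cite{bb}, the earlier lower
bound cannot be reached and squeezed light is optimal. At $\eta=0.6$, encoding
saves $37\%$ of the photons needed by the best other setup in the table.
Moreover, counting photons makes the reference duplicable. So under
\eqref{eq:cond} no intensity correlator can go below $v_2$, even with an arbitrary
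source and a perfect reference detector.

\paragraph{Condition \eqref{eq:cond} cannot be omitted.}
Take $N>0$, no reference beam and $\theta=T$, and put $D=1-T+2N$. For $m$ photons,
\eqref{eq:info} with $\kappa=2$ would bound the ratio
$(\partial_T\Expect h)^2/\Var h$ by $m/(TD)$.

First let $m=1$, and let $h$ be the indicator of $\nu=0$. By \eqref{eq:pgf} the
ratio equals $[(1+N-T)(T+N+N^2)]^{-1}$. This exceeds $1/(TD)$ when
$T>(1+N)^2/(2+N)$. Hence the bound fails for every $T>1/2$ if $N$ is small enough.

Next let $m$ be large. By \eqref{eq:pgf}, the cumulants $C_r$ of $\nu$ are $O(m)$, and
\begin{gather*}
C_1=mT+N,\qquad C_2=mTD+N(N+1),\\
C_3=mT\bigl[1+6N+6N^2-3T(1+2N)+2T^2\bigr]+O(1).
\end{gather*}
With their coefficients fixed at the true $T$, the variables $\Delta=\nu-C_1$ and
$\Delta^2-(C_3/C_2)\Delta$ are uncorrelated. Their best linear combination has the ratio
\[
\frac{\dot C_1^2}{C_2}
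+\frac{(\dot C_2-\dot C_1C_3/C_2)^2}{2C_2^2+C_4-C_3^2/C_2}
=\frac m{TD}+\frac{N(N+1)\bigl[2N(N+1)-D^2\bigr]}{T^2D^4}+O(1/m).
\]
As $T\to1$, the square bracket tends to $2N(1-N)$. So for every $N\in(0,1)$ the
bound fails when $T$ is close to $1$.

Together with Theorem~\ref{th:info}, these examples show that the bound with
$\kappa=2$ holds at all noise levels exactly when $T\le1/2$. For $N>0$, it holds
at all transmittances exactly when $N\ge1$.

\section*{Conclusion}

In the range covered by Theorem~\ref{th:main}, the least product of dose and error
depends on the reference efficiency only through whether it exceeds $1/2$. At this
threshold it drops by the factor $(1-\eta_0f+2N)/(1-\eta_0f+N)$. The factor is close
to $1$ in a weak background and tends to $2$ in a bright one.

The upper branch is a limit of principle. Our construction uses $3^L/\epsilon$
reference photons per illuminating photon and needs ideal quantum processing after
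the losses. Two questions remain open. One is the exact limit when $\eta_1\le1/2$,
$0<N<1$ and some pixel violates \eqref{eq:cond}, which requires unequal
efficiencies. The other is the best setup for a few photons per pixel when
$\eta_1\le1/2$. There our lower bound still holds, but squeezed light approaches it
only as the dose grows.

\begin{thebibliography}{99}

\bibitem{bb}
Balakin D.~A., Belinsky A.~V. On the possibility of a considerable quality
improvement of a quantum ghost image by sensing in the object arm.
arXiv:1904.03402 (2019).

\bibitem{monras}
Monras A., Paris M.~G.~A. Optimal quantum estimation of loss in bosonic channels.
Phys. Rev. Lett. 98, 160401 (2007).

\bibitem{adesso}
Adesso G., Dell'Anno F., De Siena S., Illuminati F., Souza L.~A.~M.
Optimal estimation of losses at the ultimate quantum limit with non-Gaussian states.
Phys. Rev. A 79, 040305(R) (2009).

\bibitem{nair}
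Nair R. Quantum-limited loss sensing: multiparameter estimation and Bures distance
between loss channels. Phys. Rev. Lett. 121, 230801 (2018).

\bibitem{brambila}
Brambila E., Sorelli G. Metrology of quantum imaging schemes.
arXiv:2607.22373 (2026).

\bibitem{ng20}
Nair R., Gu M. Fundamental limits of quantum illumination. Optica 7, 771 (2020).

\bibitem{ng23}
Nair R., Gu M. Quantum sensing of phase-covariant optical channels.
arXiv:2306.15256 (2023).

\bibitem{jonsson}
Jonsson R., Di Candia R. Gaussian quantum estimation of the loss parameter in a
thermal environment. J. Phys. A 55, 385301 (2022).

\bibitem{gong}
Gong Z., Rodriguez N., Gagatsos C.~N., Guha S., Bash B.~A.
Quantum-enhanced transmittance sensing. arXiv:2208.06447 (2022).

\bibitem{kim}
Kim D.~H., Jo Y., Kim D.~Y. et al. Gaussian quantum illumination via monotone
metrics. arXiv:2302.07498 (2023).

\bibitem{karsa}
Karsa A., Fletcher A., Spedalieri G., Pirandola S. Quantum illumination and
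quantum radar: a brief overview. arXiv:2310.06049 (2023).

\bibitem{jeon}
Jeon S., Kim J., Kim D.~Y. et al. Microwave quantum illumination with optical
memory and single-mode phase-conjugate receiver. arXiv:2405.14118 (2024).

\bibitem{khalifa}
Khalifa H., J\"antti R., Paraoanu G.~S. Fault-tolerant one-way noiseless
amplification for microwave bosonic quantum information processing.
arXiv:2312.04707 (2023).

\bibitem{knyazev}
Knyazev E., Khalili F.~Ya., Chekhova M.~V. Overcoming inefficient detection in
sub-shot-noise absorption measurement and imaging. arXiv:1810.08115 (2018).

\bibitem{bds}
Bennett C.~H., DiVincenzo D.~P., Smolin J.~A. Capacities of quantum erasure
channels. Phys. Rev. Lett. 78, 3217 (1997).

\bibitem{caruso}
Caruso F., Giovannetti V. Degradability of bosonic Gaussian channels.
Phys. Rev. A 74, 062307 (2006).

\bibitem{kaplansky}
Kaplansky I. A theorem on rings of operators. Pacific J. Math. 1, 227 (1951).

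\bibitem{gill}
Gill R.~D., Levit B.~Y. Applications of the van Trees inequality: a Bayesian
Cram\'er--Rao bound. Bernoulli 1, 59 (1995).

\bibitem{cgl}
Cleve R., Gottesman D., Lo H.-K. How to share a quantum secret.
Phys. Rev. Lett. 83, 648 (1999).

\end{thebibliography}

\end{document}
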